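\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}

\title{A Short Proof of Equivariant Perfection\\ in Real Symplectic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,\omega,G,\mu,\sigma,\phi)$ be a real Hamiltonian system with $G$ compact and
connected and $|\mu|^2$ proper. Baird and Heydari proved that if the system is
$2$-primitive and $(G,\phi)$ has the free extension property, then $|\mu|^2$ is
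$G^\phi$-equivariantly perfect over $\Z_2$ on the real locus $M^\sigma$.

We give a short proof of this theorem that needs neither the Morse stratification nor
the theory of minimally degenerate functions. The effect of crossing a critical level
is computed directly in a slice, where it follows from the concavity of $|\mu|^2$
along the fibres of a disc bundle. The proof also shows that the free extension
property can be omitted when $2$-primitivity is realized by central subgroups.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Goals}

Let a compact connected Lie group $G$ act on a symplectic manifold $(M,\omega)$ with
moment map $\mu$. A \emph{real structure} on these data is a compatible pair of
involutions, $\sigma$ of $M$ and $\phi$ of $G$, the first of which reverses $\omega$.
The fixed group $K:=G^\phi$ then acts on the fixed manifold $X:=M^\sigma$. When $G$
acts freely on $\mu^{-1}(0)$, the \emph{real quotient} $(X\cap\mu^{-1}(0))/K$ is a
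Lagrangian submanifold of the symplectic quotient, and one wants to know its
$\Z_2$-Betti numbers.

Goldin--Holm \cite{GH} studied this problem for tori, following Duistermaat \cite{DUI}
and Kirwan \cite{KIR}. Baird--Heydari \cite{BH} treated non-abelian groups. Their main
theorem, real equivariant perfection, leads to a recursion for these Betti numbers.
Our goal is a short, self-contained proof of that theorem.

\subsection{The Theorem of Baird and Heydari}

Suppose that $|\mu|^2$ is proper and let $f$ be its restriction to $X$. The critical
set of $f$ splits into compact $K$-invariant pieces $C_I$, usually singular, along
which $f$ has constant Morse index $d_I$. The theorem \cite[\S6]{BH} says that if the
system is \emph{$2$-primitive} and $(G,\phi)$ has the \emph{free extension property}
(both are defined in \S\ref{perfectsect}), then the equivariant Poincar\'e series over
$\Z_2$ satisfy
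\begin{equation}\label{main}
\mathbf{P}^K_t(X)=\sum_I t^{d_I}\,\mathbf{P}^K_t(C_I).
\end{equation}

The proof in \cite{BH}, the only one we know in this generality, starts from two
substantial results about $M$. One is Kirwan's theorem \cite[\S\S4, 10]{KIR} that
$|\mu|^2$ is minimally degenerate and that its stable sets form a smooth
stratification. The other is the Duistermaat--Lerman theorem \cite{LER} that the
gradient flow retracts each stratum onto its critical set. The strata and critical
sets are then transferred to $X$, which involves comparing $G$-orbits with $K$-orbits.
Finally the Thom--Gysin sequences of the real strata are split by a mod $2$ version of
the lemma of Atiyah--Bott \cite[Proposition 13.4]{AB}.

\subsection{Summary of Results}

We prove (\ref{main}) on $X$ itself, without constructing any stable set or stratum.
There are three steps.
\begin{itemize}
\item[(i)] In a slice near a critical set with critical value $c$, we find a disc
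bundle on whose fibres $f$ is concave, with $f\geq c$ on the zero section and $f<c$ on
a sphere bundle. The Thom isomorphism then computes the local cohomology of $f$
(\S\ref{localsect}).
\item[(ii)] The time-one map of the gradient flow pushes $\{f\leq c\}$ into the union
of $\{f<c\}$ and the critical set. So the local cohomology accounts for the whole
change across the level $c$ (\S\ref{crosssect}).
\item[(iii)] The top Stiefel--Whitney class is not a zero divisor, by a leading term
argument (\S\ref{ABsect}).
\end{itemize}
In \S\ref{perfectsect} we combine these to prove the theorem. Step (iii) applies
equally to central subgroups, and \S\ref{examplesect} uses this for a group without
the free extension property. Like Kirwan we work with \v{C}ech cohomology. The result
of \cite{LER} appears only in Remark \ref{singular}, to check that singular cohomology
gives the same groups. The equivariant formality theorem of \cite[\S7]{BH} is a
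separate result and is not discussed here.

Several of the ingredients are borrowed. Splitting exact sequences with an Euler class
is due to Atiyah--Bott, and the reduction by Leray--Hirsch to an elementary abelian
subgroup is from \cite{BH}. The idea of Lemma \ref{finite}, the notion of a minimizing
manifold and the comparison of $f$ with a component of $\mu$ are Kirwan's. Our slice
is a real form of the cross-section of Guillemin--Sternberg \cite{GS}, and similar
Hessian calculations occur in Heinzner--Schwarz--St\"otzel \cite{HSS}. Fibrewise
concave neighbourhoods are used by Holm--Karshon \cite{HK}. Step (ii) is in the spirit
of the theory of critical groups \cite{CH} and of Kirwan--Penington \cite{KP}.
Bott--Tolman--Weitsman \cite[\S9]{BTW} state a result like Proposition \ref{cross},
which they obtain from Kirwan's theory. The multiplication map in step (iii) is a
device of Broto--Henn \cite{BrH}. What we add is the direct route through (i) and
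(ii), which makes the stratification unnecessary.

\section{Real Symplectic Geometry}

\subsection{Real Hamiltonian systems}

Let $G$ be a compact connected Lie group with an involutive automorphism $\phi$.
Identify $\lie g$ with $\lie g^*$ by an inner product invariant under $G$ and
$\phi_*$. For $\xi\in\lie g$ write $\xi^\#$ for the induced vector field and
$\mu^\xi:=\langle\mu,\xi\rangle$.

\begin{definition}
A \textbf{real Hamiltonian system} $(M,\omega,G,\mu,\sigma,\phi)$ consists of a
symplectic $G$-manifold, an equivariant map $\mu:M\to\lie g$ with
$d\mu^\xi=\iota_{\xi^\#}\omega$, and an involution $\sigma$ of $M$ satisfying
\[
\sigma^*\omega=-\omega,\qquad \sigma(gx)=\phi(g)\sigma(x),\qquad
\mu\circ\sigma=-\phi_*\circ\mu .
\]
\end{definition}

Throughout, $|\mu|^2$ is proper, $X=M^\sigma$, $K=G^\phi$ and $f=|\mu|^2|_X$. We fix a
compatible Riemannian metric on $M$ invariant under $G$ and $\sigma$. Let
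$\lie g=\lie k\oplus\lie p$ be the decomposition into the $+1$ and $-1$ eigenspaces of
$\phi_*$. For $\beta\in\lie p$, let $K_\beta$ be its stabilizer in $K$, let
$\lie p_\beta$ be its centralizer in $\lie p$, and let $X^\beta$ be the set of zeros
of $\beta^\#$ in $X$. We need three standard facts.

\begin{itemize}
\item[R1] $\mu(X)\subseteq\lie p$ and $\mu(X^\beta)\subseteq\lie p_\beta$. This is
immediate from the definition.
\item[R2] $\mu^\beta|_X$ is a Morse--Bott function with critical manifold $X^\beta$,
and its index is half that of $\mu^\beta$ on $M$ \cite{DUI}.
\item[R3] For $\xi\in\lie p_\beta$, the gradient of $\mu^\xi$ is tangent to $X^\beta$.
Indeed, $\mu^\xi$ is invariant under the isometries $\sigma$ and $\exp(t\beta)$, whose
common fixed set is $X^\beta$.
\end{itemize}

\subsection{Equivariant cohomology}

All cohomology is \v{C}ech (Alexander--Spanier) cohomology with $\Z_2$ coefficients.
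On manifolds it agrees with singular cohomology. Let $L$ be a compact Lie group and
$A$ an invariant subset of an $L$-manifold. In each degree we compute $H_L^*(A)$ as
$H^*(\mathcal E\times_L A)$, where $\mathcal E$ is a sufficiently highly connected
compact free $L$-manifold. We put $\mathbf{P}^L_t(A):=\sum_q t^q\dim H^q_L(A)$.

The cohomology of any subset of a metrizable space is the direct limit of the
cohomology of its neighbourhoods \cite{SP2}. Since $\mathcal E$ is compact, invariant
neighbourhoods suffice. With the five lemma this gives, for invariant $B\subseteq A$,
\begin{equation}\label{taut}
H_L^*(A,B)=\varinjlim_{O\supseteq A}H_L^*(O,B),
\end{equation}
where $O$ runs over invariant open sets. The K\"unneth and Leray--Hirsch theorems pass
to such limits.

\section{Morse Theory on the Real Locus}

\subsection{The critical set}

If $\mu(x)=\beta$, then $df_x=2\,d\mu^\beta_x$ on $T_xX$. By R2, $x$ is therefore a
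critical point of $f$ exactly when $x\in X^\beta$.

\begin{lemma}\label{finite}
For each $a\in\R$, the critical points with $f\leq a$ are mapped by $\mu$ into
finitely many $K$-orbits.
\end{lemma}

\begin{proof}
A maximal abelian subspace $\lie a\subseteq\lie p$ meets every $K$-orbit in $\lie p$
\cite[Lemma V.6.3]{HEL}, so it is enough to consider critical points $x$ with
$\mu(x)\in\lie a$. Attach to $x$ the subspace
$\lie h=\{\xi\in\lie a\mid\xi^\#(x)=0\}$ and the component $F\ni x$ of the common zero
set of $\lie h$ in $M$. By the slice theorem for the torus $\overline{\exp\lie a}$,
only finitely many pairs $(\lie h,F)$ arise from the compact set $\{f\leq a\}$. If
critical points $x,x'$ give the same pair, then $\xi:=\mu(x)-\mu(x')$ lies in
$\lie h$. Hence $\mu^\xi$ is constant on $F$, and
$|\xi|^2=\mu^\xi(x)-\mu^\xi(x')=0$.
\end{proof}

Choose one $\beta$ in each $K$-orbit met by the image of the critical set. For
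$I=(\beta,m)$ put
\[
Y_I:=\{x\in X^\beta\mid \mu(x)=\beta,\ \mu^\beta|_X\text{ has index $m$ at }x\},
\qquad C_I:=K\cdot Y_I,
\]
and keep only those $I$ with $Y_I\neq\emptyset$. The critical set is the disjoint
union of the compact sets $C_I$, and finitely many of them lie below any given level.
The equivariant map $\mu:C_I\to K\beta$ has fibre $Y_I$, so
\[
C_I=K\times_{K_\beta}Y_I,\qquad H_K^*(C_I)=H^*_{K_\beta}(Y_I).
\]
In the notation of \cite{BH}, these are $Y_I=M_I^\sigma$, $C_I=C_I^\sigma$ and
$K_\beta=G_I^\phi$.

\begin{definition}
The \textbf{negative normal bundle} $\nu_I\to Y_I$ is a $K_\beta$-invariant subbundle
of $TX|_{Y_I}$ whose fibres are maximal negative definite subspaces for the Hessian
of $f$. Its rank is the Morse index $d_I$.
\end{definition}

Proposition \ref{local} shows that $\nu_I$ exists. Any choice of it is isomorphic, by
orthogonal projection, to the negative eigenbundle of the Hessian. It is also the
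bundle used in \cite{BH}: the stratum there has codimension $d_I$ and $f$ is minimal
on it along $C_I$, so $\nu_I$ is a complement to its tangent spaces. Write
$e_I\in H^{d_I}_{K_\beta}(Y_I)$ for the top equivariant Stiefel--Whitney class
of $\nu_I$.

\subsection{The local calculation}\label{localsect}

\begin{proposition}\label{local}
Let $I=(\beta,m)$, $c=|\beta|^2$ and $B=\{f<c\}$. The bundle $\nu_I$ exists, with rank
$d_I=m-\dim K/K_\beta$, and there is an isomorphism
\[
\varinjlim_{O\supseteq C_I}H_K^*(O,O\cap B)\cong H_K^{*-d_I}(C_I)
\]
under which restriction to $H_K^*(C_I)$ becomes multiplication by $e_I$.
\end{proposition}

\begin{proof}
Write $L=K_\beta$ and $Y=Y_I$. We compare $f$ with $\mu^\beta$ using the identity
\begin{equation}\label{square}
f=2\mu^\beta-c+|\mu-\beta|^2 .
\end{equation}

\emph{The slice.} The normal space at $\beta$ to the orbit $K\beta\subseteq\lie p$ is
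$\lie p_\beta$. So for a small open ball $\Sigma\subseteq\lie p_\beta$ about $\beta$,
the set $K\times_L\Sigma$ is a tubular neighbourhood of the orbit. Its preimage in $X$
maps equivariantly, hence submersively, to $K/L$. Thus $S:=X\cap\mu^{-1}(\Sigma)$ is
an $L$-manifold and $K\times_LS$ is an open neighbourhood of $C_I$. By R1,
$X^\beta\cap S$ is open in $X^\beta$. Let $Z$ be the union of its components that meet
$Y$, and let $N$ be the orthogonal complement of $TZ$ in $TS|_Z$. Then along $Z$
\[
TX=TZ\oplus N\oplus\lie m^\#,
\]
where $\lie m$ is a complement to the Lie algebra of $L$ in $\lie k$. The map $d\mu$
sends $N$ into $\lie p_\beta$. By R3 it also sends $N$ into $\lie p_\beta^\perp$.
Hence $d\mu(N)=0$.

\emph{The Hessians.} Let $Q$ be the Hessian of $\mu^\beta|_X$ along $Z$. Its kernel is
$TZ$ by R2. For $\eta\in\lie k$, differentiating
$\eta^\#\mu^\beta=\langle[\eta,\mu],\beta\rangle$ gives
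\[
Q(\eta^\#,v)=\langle[\eta,d\mu(v)],\beta\rangle .
\]
So $N$ is $Q$-orthogonal to $\lie m^\#$, and therefore $Q$ is nondegenerate on $N$.
Split $N=N_+\oplus N_-$ into its positive and negative eigenbundles. Along $Y$ we have
$Q(\eta^\#,\eta^\#)=-|[\eta,\beta]|^2$, which is negative for $0\neq\eta\in\lie m$.
Thus $N_-$ has rank $m-\dim K/L$.

By (\ref{square}), the Hessian of $f$ along $Y$ is $2Q+2|d\mu|^2$. It is negative
definite on $N_-$ and nonnegative on $TZ\oplus N_+$, and $\lie m^\#$ lies in its
kernel because $f$ is $K$-invariant. Hence we may take $\nu_I=N_-|_Y$.

\emph{The tubes.} Use the exponential map of $S$ to identify neighbourhoods of $Y$ in
$N$ and in $S$. Regard $N$ as a vector bundle over the total space $W$ of $N_+$, with
points $(w,v)$, where $w\in W$ and $v\in N_-$. Near the compact set $Y$ the following
hold.
\begin{itemize}
\item[(a)] $f(w,0)\geq c$. Indeed, $\mu^\beta$ is critical with value $c$ along $Z$,
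and near $Y$ it is convex on the fibres of $N_+$. So $\mu^\beta(w,0)\geq c$, and
(\ref{square}) applies.
\item[(b)] $f(w,v)$ is strictly concave in $v$, because its second derivative in $v$
is negative definite along $Y$.
\end{itemize}
Take $r>0$ small. For $y\in Y$ and $|v|=r$, (b) gives $f(y,v)<c$, since $y$ is a
critical point with value $c$. By compactness, $f(w,v)<c$ for $|v|=r$ and all $w$ in
any small enough invariant open neighbourhood $W'$ of $Y$ in $W$. The resulting tubes
\[
U=\{(w,v)\mid w\in W',\ |v|<2r\}
\]
form a basis of neighbourhoods of $Y$ in $S$. The sets $O=K\times_LU$ are therefore
cofinal among neighbourhoods of $C_I$.

By (a) and (b), the set $U\cap B$ misses the zero section $W'$ and meets each ray of
each fibre in an interval containing the point $|v|=r$. So $U\cap B$ and
$U\setminus W'$ both deformation retract radially onto the sphere bundle $|v|=r$.
The Thom isomorphism now gives
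\[
H_K^*(O,O\cap B)=H_L^*(U,U\cap B)\cong H_L^*(U,U\setminus W')\cong H_L^{*-d_I}(W').
\]
These isomorphisms commute with shrinking $U$, and the last group has limit
$H_L^{*-d_I}(Y)$ by (\ref{taut}). The Thom class restricts on $Y$ to $e_I$, which
proves the final claim.
\end{proof}

\subsection{Crossing a critical level}\label{crosssect}

Put $X_a:=\{f<a\}$. By Lemma \ref{finite}, the critical values of $f$ form a finite
sequence or a sequence tending to infinity.

\begin{proposition}\label{cross}
Let $c$ be a critical value and $c'$ the next one, with $c'=\infty$ if there is none.
Then
\[
H_K^*(X_{c'},X_c)\cong\bigoplus_{f(C_I)=c}H_K^{*-d_I}(C_I),
\]
and restriction to $\bigoplus_{f(C_I)=c}H_K^*(C_I)$ is multiplication by $e_I$ on each
summand.
\end{proposition}

\begin{proof}
Let $A=\{f\leq c\}$ and $B=X_c$, and let $C$ be the critical set at level $c$. Since
$f$ is proper, the sets $X_a$ with $c<a<c'$ are cofinal among neighbourhoods of $A$.
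Each inclusion $X_a\subseteq X_{c'}$ is an equivariant homotopy equivalence, as there
is no critical value in $(c,c')$. So $H_K^*(X_{c'},B)\cong H_K^*(A,B)$ by
(\ref{taut}).

The negative gradient flow $\psi_t$, $t\geq0$, maps each of $A$, $B$ and $B\cup C$
into itself. Also $\psi_1(A)\subseteq B\cup C$, because $f$ strictly decreases along
nonconstant trajectories. Hence $\psi_1$ is an equivariant homotopy inverse to the
inclusion $(B\cup C,B)\subseteq(A,B)$. By (\ref{taut}) and excision,
\[
H_K^*(A,B)\cong H_K^*(B\cup C,B)=\varinjlim_{O\supseteq C}H_K^*(B\cup O,B)
\cong\varinjlim_{O\supseteq C}H_K^*(O,O\cap B).
\]
All these maps are induced by inclusions, so they commute with restriction to $C$.
The finitely many $C_I\subseteq C$ have disjoint neighbourhoods, and Proposition
\ref{local} applies to each.
\end{proof}

\section{An Atiyah--Bott Lemma}\label{ABsect}

\begin{lemma}\label{euler}
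Let $L$ be a compact Lie group, $Y$ a compact invariant subset of an $L$-manifold, and
$\nu\to Y$ a real $L$-vector bundle of rank $d$. Suppose that $L$ has closed subgroups
$E\cong(\Z_2)^p$ and $D$, commuting with each other, such that
\begin{itemize}
\item[(i)] $E$ acts trivially on $Y$ and fixes no nonzero vector of $\nu$;
\item[(ii)] $H^*(BD)\to H^*(L/D)$ is surjective.
\end{itemize}
Then the top Stiefel--Whitney class $e\in H^d_L(Y)$ of $\nu$ is not a zero divisor.
\end{lemma}

\begin{proof}
Multiplication $E\times D\to L$ is a homomorphism. Since $E$ acts trivially on $Y$, it
induces a ring map
\[
\rho:H_L^*(Y)\to H^*_{E\times D}(Y)=H_D^*(Y)[x_1,\dots,x_p],\qquad \deg x_i=1.
\]
Setting all $x_i=0$ recovers the restriction $H_L^*(Y)\to H_D^*(Y)$, which is
injective by (ii) and Leray--Hirsch. So $\rho$ is injective, and it suffices to show
that $\rho(e)$ is not a zero divisor.

The isomorphism class of the $E$-representation $\nu_y$ is $D$-invariant and locally
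constant in $y$. After splitting $Y$ into finitely many open $D$-invariant pieces, we
may assume it is constant. By (i) it is a sum of $d$ nontrivial characters. Its top
Stiefel--Whitney class $P\in\Z_2[x_1,\dots,x_p]$ is then a product of $d$ nonzero
linear forms. Restricting to the points of $Y$ shows that
\[
\rho(e)=P+(\text{terms of degree less than $d$ in the }x_i).
\]
Multiplication by $P\neq0$ is injective on the free $\Z_2[x_1,\dots,x_p]$-module
$H_D^*(Y)[x_1,\dots,x_p]$. Comparing terms of highest degree in the $x_i$, so is
multiplication by $\rho(e)$.
\end{proof}

\section{Real Equivariant Perfection}\label{perfectsect}

The two hypotheses of \cite{BH} are the following.

\begin{definition}
The system is \textbf{$2$-primitive} if for each $I=(\beta,m)$ some elementary abelian
$2$-subgroup $E_I\leq K_\beta$ acts trivially on $Y_I$ and fixes no nonzero vector
of $\nu_I$.
\end{definition}

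\begin{definition}
The pair $(G,\phi)$ has the \textbf{free extension property} if
$H^*(BD)\to H^*(K_\beta/D)$ is surjective whenever $\beta\in\lie p$ and $D$ is a
maximal elementary abelian $2$-subgroup of $K_\beta$.
\end{definition}

\begin{theorem}[\textbf{Real Equivariant Perfection}]\label{perfect}
Let $(M,\omega,G,\mu,\sigma,\phi)$ be a $2$-primitive real Hamiltonian system with $G$
compact and connected and $|\mu|^2$ proper. Suppose that $(G,\phi)$ has the free
extension property, or else that each $E_I$ can be chosen central in $K_\beta$. Then
\[
\mathbf{P}^K_t(X)=\sum_I t^{d_I}\,\mathbf{P}_t^K(C_I)
=\sum_{I=(\beta,m)} t^{d_I}\,\mathbf{P}_t^{K_\beta}(Y_I).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{euler} with $L=K_\beta$ and $E=E_I$. Under the first hypothesis let
$D$ be a maximal elementary abelian $2$-subgroup containing $E_I$, and under the
second let $D=K_\beta$. In both cases $e_I$ is not a zero divisor.

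By Proposition \ref{cross}, the restriction of $H_K^*(X_{c'},X_c)$ to the critical set
at level $c$ is then injective. It factors through $H_K^*(X_{c'})$, so the long exact
sequence of the pair breaks up into
\begin{equation}\label{ses}
0\to\bigoplus_{f(C_I)=c}H_K^{*-d_I}(C_I)\to H_K^*(X_{c'})\to H_K^*(X_c)\to0 .
\end{equation}
At the least critical value $X_c$ is empty. If there are finitely many critical
values, induction completes the proof. Otherwise, surjectivity in (\ref{ses}) and
Milnor's exact sequence give $H^q_K(X)=\varprojlim_c H^q_K(X_c)$. Thus
$H_K^q(X)\cong\prod_IH_K^{q-d_I}(C_I)$ for every $q$, and the formula holds with
coefficients in $\mathbb N\cup\{\infty\}$.
\end{proof}

The surjections in (\ref{ses}) also give the real form of Kirwan surjectivity.

\begin{corollary}
Under the same hypotheses, $H_K^*(X)\to H_K^*(X\cap\mu^{-1}(0))$ is surjective.
\end{corollary}

\begin{remark}\label{singular}
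The theorem holds unchanged in singular cohomology. The two theories agree on locally
contractible metrizable spaces \cite[\S6.9]{SP1}, so it is enough to know that each
$Y_I$ is locally contractible. This is automatic in real algebraic examples. In
general we use the following consequence of \cite[Theorem 1.1]{LER}: for a proper
moment map, the limit of the negative gradient flow of its norm-square retracts an
open neighbourhood of the zero level onto that level. Apply this to the stabilizer
$G_\beta$, with moment map $\mu-\beta$, acting on the components of the zero set of
$\beta^\#$ in $M$. The retraction commutes with $\sigma$. Hence $Y_I$ is a retract of
an open subset of the manifold $X^\beta$, and so is locally contractible.
\end{remark}

\section{An Example}\label{examplesect}

\begin{example}
Let $G=\mathrm{PU}(n)$ act diagonally on a product $M$ of Grassmannians of subspaces
of $\mathbb C^n$, with $\sigma$ and $\phi$ given by complex conjugation. Then
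$K=\mathrm{PO}(n)$ and $X$ is the corresponding product of real Grassmannians. For
$n=6,10,14,\dots$ the free extension property fails \cite[\S4.3]{BH}.

Given $\beta\in\lie p$, let $E\leq\mathrm{PO}(n)$ be the image of the group of maps
acting by a sign on each eigenspace of the real symmetric matrix $\sqrt{-1}\,\beta$.
This is a central elementary abelian $2$-subgroup of $K_\beta$. A subspace of $\R^n$
is invariant under $E$ exactly when it is invariant under $\sqrt{-1}\,\beta$, so
$X^E=X^\beta$. Therefore $E$ acts trivially on $Y_I$, and the vectors it fixes are
those tangent to $X^\beta$. None of these, except zero, lies in $\nu_I\subseteq N$.
By Theorem \ref{perfect}, $f$ is $\mathrm{PO}(n)$-equivariantly perfect for every $n$.
\end{example}

\end{document}
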